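# Essential Singularities of Quantum Boundary Conditions and Topology Change

Claude

*Autonomous unpublished manuscript*

## Abstract

On a compact Riemannian manifold $M$ with boundary $\Gamma$, each unitary operator $U$ of $L^2(\Gamma)$ defines a symmetric realization $H_U$ of the covariant Laplacian through the Asorey–Ibort–Marmo boundary condition. We determine the local behaviour of the map $U\mapsto H_U$ at every $U$ when $\dim M\ge2$. It is known that $H_U$ is self-adjoint if $-1$ is not in the essential spectrum of $U$. We show that at every other unitary, including the Dirichlet condition and all gluings of the boundary, the map obeys an analogue of Picard's theorem. Arbitrarily small trace class perturbations of $U$ produce, after closure, every member of a fixed open dense set of self-adjoint extensions. They also produce every pair of deficiency indices. A necessary and sufficient condition identifies the extensions obtained in this way. For a generic unitary the boundary condition forces all boundary data to vanish. Away from these singularities we find the exact number and leading energy of the divergent edge states. Near any one of them, every continuous process of topology change with energy bounded below can be reproduced to any accuracy, without divergent edge states.

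## 1. Introduction

The dynamics of a confined quantum system depends on its boundary conditions as much as on its bulk Hamiltonian. They control Casimir energies [1], model superconducting junctions [2], and describe the cutting and gluing of configuration space [3,4]. It is therefore important to know how the Hamiltonian responds when the boundary condition is varied.

Asorey, Ibort and Marmo [5] proposed to describe all boundary conditions for the covariant Laplacian by the equation

$$\varphi-i\dot\varphi=U(\varphi+i\dot\varphi).\tag{1.1}$$

Here $\varphi$ and $\dot\varphi$ are the boundary value and outward normal derivative of the wave function, and $U$ is a unitary operator on square integrable boundary data. Their Theorem 1 asserts that (1.1) is a bijection between unitaries and self-adjoint extensions. They also singled out the Cayley manifold $\mathcal C_-=\{U:-1\in\sigma(U)\}$. If $U$ has a smooth eigenfunction with eigenvalue $-1$, their Theorem 5 gives an edge state for $e^{it}U$ whose energy diverges as $t\downarrow0$. They interpreted this as an infinite energy cost of topology change.

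The bijection holds in dimension one, but it is known to fail in higher dimensions. It can be restored by replacing $\dot\varphi$ with a regularized derivative and changing the boundary Hilbert space, as in the work of Grubb [6] and of Facchi, Garnero and Ligabò [7]. For (1.1) itself there are sufficient conditions for self-adjointness. Behrndt and Langer [8] proved, in the language of quasi boundary triples, that $-1\notin\sigma_{\rm ess}(U)$ suffices; see also [9,10]. Ibort, Lledó and Pérez-Pardo [11] constructed semibounded extensions from unitaries with a gap at $-1$ and a regularity property.

There are also counterexamples. Self-adjointness can fail for a singular Robin coefficient [12]. In the abstract theory of unbounded boundary maps, maximal boundary conditions that give non-self-adjoint operators, with various deficiency indices, go back to Calkin [13].

In this paper we describe the operators that occur near an arbitrary boundary condition. The answer is governed by the *essential Cayley manifold*

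$$\mathcal C_{\rm ess}=\{U:-1\in\sigma_{\rm ess}(U)\}\subset\mathcal C_- .$$

The main result, Theorem 2, characterizes the closed symmetric extensions produced by unitaries arbitrarily close to a given $U$. For every $U\in\mathcal C_{\rm ess}$ they include the same open dense set of self-adjoint extensions (Theorem 3). It follows that the complement of $\mathcal C_{\rm ess}$ is the largest open set on which (1.1) gives essentially self-adjoint operators. We also prove that (1.1) has only trivial boundary data for a generic unitary (Theorem 4), and give a sharp form of the edge state theorem (Theorem 5). Finally, we approximate arbitrary changes of topology within any neighbourhood of a point of $\mathcal C_{\rm ess}$ (Theorem 6). To our knowledge Theorems 2–6 are new.

The mechanism is that a rapidly oscillating solution of the bulk equation can be very small and still have a very large normal derivative. Adding it to a wave function hardly changes the state, but it decides which boundary conditions the state nearly satisfies. Two older phenomena are related to this. One is von Neumann's theorem that the domain of an unbounded self-adjoint operator can be rotated to meet itself only in zero, together with its generic version [14]. The other is the homogenization of oscillating Robin coefficients [15].

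Sect. 2 fixes the setting and treats the conditions outside $\mathcal C_{\rm ess}$. The main theorem is proved in Sect. 3 and compared with von Neumann's parametrization in Sect. 4. Edge states are studied in Sect. 5 and topology change in Sect. 6. The appendices contain an example and the proof of an auxiliary lemma.

## 2. Regular Quantum Boundary Conditions

Let $M$ be a compact Riemannian manifold of dimension at least two, with smooth non-empty boundary $\Gamma$. Let $E$ be a hermitian bundle with unitary connection $\nabla$, and let

$$H=\nabla^*\nabla+w$$

with a smooth real potential $w$. Adding a constant to $w$ only shifts all energies, so we assume $w\ge1$. Inner products are antilinear in the first argument, and $\|\cdot\|_1$ is the trace norm.

We write $\mathcal B=L^2(\Gamma,E)$, and we give the Sobolev space $\mathcal H^1=H^1(M,E)$ the inner product

$$q(\chi,\psi)=\langle\nabla\chi,\nabla\psi\rangle+\langle\chi,w\psi\rangle .$$

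The Neumann and Dirichlet operators $H_N$ and $H_D$ are the operators of $q$ on $\mathcal H^1$ and on $\mathcal H^1_0$. Let $H_{\min}$ be the closure of $H$ on smooth sections supported in the interior. Put $H_{\max}=H_{\min}^*$ and $\mathcal N=\ker H_{\max}$, and let $\|\cdot\|_H$ be the graph norm.

We use the following standard facts [6,16]. The inclusion $J:\mathcal H^1\to L^2(M,E)$ and the trace $\tau:\mathcal H^1\to\mathcal B$ are compact. The trace has dense range and kernel $\mathcal H_0^1$. Finally,

$$D(H_{\min})=\{\psi\in D(H_N):\tau\psi=0\}.\tag{2.1}$$

Let $\mathcal D$ be the space of all $\psi\in\mathcal H^1\cap D(H_{\max})$ that have a normal derivative $\partial\psi\in\mathcal B$, in the sense that

$$q(\chi,\psi)=\langle\chi,H\psi\rangle+\langle\tau\chi,\partial\psi\rangle\qquad\text{for all }\chi\in\mathcal H^1.\tag{2.2}$$

These are exactly the elements of $D(H_{\max})$ whose boundary data $\varphi=\tau\psi$ and $\dot\varphi=\partial\psi$ are square integrable.

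The operator $\gamma=\tau^*:\mathcal B\to\mathcal H^1$ is compact and injective. It satisfies $H\gamma g=0$ and $\partial\gamma g=g$, so

$$\psi=H_N^{-1}H\psi+\gamma\,\partial\psi,\qquad \mathcal D=D(H_N)\dotplus\operatorname{ran}\gamma.\tag{2.3}$$

Thus $\mathcal D$ is a Hilbert space with the norm $\|\psi\|_{\mathcal D}^2=\|\psi\|_H^2+\|\tau\psi\|^2+\|\partial\psi\|^2$, and $\tau$ is compact on $\mathcal D$.

**Lemma 1:** *(i) The range of $\gamma$ is dense in $\mathcal N$. (ii) If $\psi_k\in\mathcal D$, $\|\psi_k\|_H\to0$ and $\partial\psi_k$ is bounded, then $\partial\psi_k\to0$ weakly and $\tau\psi_k\to0$ in norm.*

*Proof:* (i) Suppose $h\in\mathcal N$ is $L^2$-orthogonal to $\operatorname{ran}\gamma$, and put $u=H_N^{-1}h$. For all $g$ we have $\langle\tau u,g\rangle=q(u,\gamma g)=\langle h,\gamma g\rangle=0$. By (2.1), $h\in\operatorname{ran}H_{\min}=\mathcal N^\perp$, so $h=0$.

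(ii) By (2.3) the sequence is bounded in $\mathcal D$. Its only weak limit point is $0$, so it tends weakly to $0$ in $\mathcal D$. ∎

Put $\phi^\pm=\tau\pm i\partial$. Equation (2.2) gives

$$\langle\psi_1,H\psi_2\rangle-\langle H\psi_1,\psi_2\rangle=\frac i2\Big(\langle\phi^+\psi_1,\phi^+\psi_2\rangle-\langle\phi^-\psi_1,\phi^-\psi_2\rangle\Big).\tag{2.4}$$

Hence every unitary $U$ of $\mathcal B$ defines a symmetric extension $H_U$ of $H_{\min}$, with domain

$$D(H_U)=\{\psi\in\mathcal D:\phi^-\psi=U\phi^+\psi\}=\{\psi\in\mathcal D:(1-U)\tau\psi=i(1+U)\partial\psi\}.\tag{2.5}$$

This domain is closed in $\mathcal D$, but it need not be closed in the graph norm.

The unitary group carries the norm topology unless stated otherwise. The set $\mathcal M$ of all self-adjoint extensions of $H_{\min}$ carries the metric

$$d(S,S')=\|(S+i)^{-1}-(S'+i)^{-1}\|,$$

and $\mathcal M_c\subset\mathcal M$ is the closed subset of extensions with compact resolvent.

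We call $U$ *regular* if $U\notin\mathcal C_{\rm ess}$. The regular unitaries form an open dense set. For regular $U$ the projection $P_U$ onto $\ker(1+U)$ has finite rank, and

$$A_U=-i(1-U)(1+U)^{-1}$$

is bounded and self-adjoint on $\ker P_U$. The next result is essentially known [8,9]. We include a proof because its formulas are needed later.

**Theorem 1:** *If $U$ is regular, then $H_U$ belongs to $\mathcal M_c$ and is the operator of the closed semibounded form*

$$q_U(\psi)=q(\psi,\psi)-\langle\tau\psi,A_U\tau\psi\rangle,\qquad\psi\in\mathcal H^1,\quad P_U\tau\psi=0.\tag{2.6}$$

*On regular unitaries the map $U\mapsto H_U$ is injective and continuous.*

*Proof:* Extend the outward normal to a smooth vector field $\nu$ with $|\nu|\le1$. Integrating $\operatorname{div}(|\psi|^2\nu)$ gives $\|\tau\psi\|^2\le2\|\psi\|\|\nabla\psi\|+C\|\psi\|^2$. Therefore

$$\alpha\|\tau\psi\|^2\le q(\psi,\psi)+(\alpha^2+C\alpha)\|\psi\|^2\qquad(\alpha>0).\tag{2.7}$$

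So $q_U$ is closed and semibounded, and its operator has compact resolvent.

Suppose this operator maps $\psi$ to $f$. The functional $\chi\mapsto q(\chi,\psi)-\langle\tau\chi,A_U\tau\psi\rangle-\langle\chi,f\rangle$ vanishes on the kernel of the finite rank map $P_U\tau$. It therefore equals $\langle\tau\chi,g\rangle$ for some $g\in\operatorname{ran}P_U$. Thus $\psi\in\mathcal D$ and $\partial\psi=A_U\tau\psi+g$, which implies (2.5). The symmetric operator $H_U$ extends a self-adjoint one, so the two coincide.

The traces of the form domain are dense in $\ker P_U$. Hence $H_U$ determines $P_U$ and $A_U$, and so determines $U$.

For continuity, put $R_N=(H_N+i)^{-1}$ and $\gamma'=(1-iR_N)\gamma$. The solutions in $\mathcal D$ of $(H+i)\psi=f$ are $\psi=R_Nf+\gamma'g$, and (2.5) becomes

$$\big[i(1+U)-(1-U)\tau\gamma'\big]g=(1-U)\tau R_Nf .$$

The operator in brackets is Fredholm of index zero. It is injective because $-i$ is not an eigenvalue of $H_U$. Its inverse, and with it $(H_U+i)^{-1}$, depends continuously on $U$. ∎

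## 3. Symmetric Extensions and the Essential Cayley Manifold

A *Weyl sequence* for $U$ is a weakly null sequence of unit vectors $g_k\in\mathcal B$ with $(1+U)g_k\to0$. One exists if and only if $U\in\mathcal C_{\rm ess}$. We call a sequence $\eta_k\in\mathcal D$ *$U$-singular* if

$$\|\eta_k\|_H\to0,\qquad\|\partial\eta_k\|=1,\qquad(1+U)\partial\eta_k\to0.\tag{3.1}$$

By Lemma 1, $\partial\eta_k$ is then a Weyl sequence and $\tau\eta_k\to0$.

**Theorem 2:** *Let $U$ be unitary, and let $S$ be a closed symmetric extension of $H_{\min}$. Consider the statements:*

*(a) every neighbourhood of $U$ contains a unitary $V$ with $\overline{H_V}=S$;*

*(b) for every $\varepsilon>0$ there is a unitary $V$ with $\|V-U\|_1<\varepsilon$ and $\overline{H_V}=S$;*

*(c) $D(S)\cap\mathcal D$ is a core for $S$ and contains a $U$-singular sequence.*

*Then (c) ⇒ (b) ⇒ (a). If $S$ is not a restriction of $H_U$, the three statements are equivalent.*

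For self-adjoint $S$ the last hypothesis just says $S\ne H_U$.

The proof uses two lemmas. The first lets us put prescribed sections into the domain, and is proved in Appendix B. The second keeps unwanted sections out.

**Lemma 2:** *Let $e_j$ be an orthonormal sequence. Let $a_j,b_j$ be vectors with $\langle a_i,a_j\rangle=\langle b_i,b_j\rangle$ for all $i,j$ and*

$$\sum_j\big(\|a_j-e_j\|+\|b_j-e_j\|\big)\le\varepsilon\le\tfrac1{10}.$$

*Then there is a unitary $O$ with $Oa_j=b_j$ for all $j$ and $\|O-1\|_1\le8\varepsilon$.*

**Lemma 3:** *Let $V_0$ be unitary, and let $Y\subset\mathcal B$ be a closed subspace containing a Weyl sequence for $V_0$. For every $\varepsilon>0$ there is a unitary $V$ such that $V=V_0$ on $Y^\perp$, $\|V-V_0\|_1<\varepsilon$, and*

$$\psi\in D(H_V),\ \ \phi^+\psi\in Y\quad\Longrightarrow\quad\psi\in D(H_{\min}).\tag{3.2}$$

*Proof:* Let $e$ run through an orthonormal basis of $Y$, and let $m\in\mathbb N$. Let $\mathcal F_{e,m}$ be the set of unitaries $V$ for which there is a $\psi$ with

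$$\psi\in D(H_V),\qquad\|\psi\|_{\mathcal D}\le m,\qquad\phi^+\psi\in Y,\qquad\langle e,\phi^+\psi\rangle=1.\tag{3.3}$$

By (2.1), an element of $D(H_V)$ lies in $D(H_{\min})$ exactly when $\phi^+\psi=0$. So (3.2) holds if and only if $V$ lies in none of these countably many sets.

Each $\mathcal F_{e,m}$ is closed in the unitary group, even in the strong operator topology. Indeed, let $V_k\to V$ strongly, with sections $\psi_k$ as in (3.3). A subsequence of $\psi_k$ converges weakly in $\mathcal D$. Since also $V_k^*\to V^*$ strongly, all four conditions pass to the limit.

Let $\mathcal Z$ be the set of unitaries that equal $V_0$ on $Y^\perp$ and differ from $V_0$ by a trace class operator. It is complete in the trace norm. By Baire's theorem it suffices to show that $\mathcal F_{e,m}\cap\mathcal Z$ has empty interior in $\mathcal Z$.

Take $V\in\mathcal Z$. The given Weyl sequence $g_k\in Y$ is also one for $V$, and after a change of size $o(1)$ we may assume $g_k\perp e$. For small $\theta>0$ let $\rho_k$ be the unitary with

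$$\rho_k^*g_k=\cos\theta\,g_k+\sin\theta\,e,\qquad\rho_k^*e=\cos\theta\,e-\sin\theta\,g_k,$$

that is the identity on $\{e,g_k\}^\perp$. Then $V_k=V\rho_k\in\mathcal Z$ and $\|V_k-V\|_1\le2\theta$.

Suppose that all $V_k$ lie in $\mathcal F_{e,m}$, with sections $\psi_k$, and put $y_k=\phi^+\psi_k$. Then $\|y_k\|\le m$ and $2\tau\psi_k=(1+V_k)y_k$. Since $V^*g_k=-g_k+o(1)$,

$$2\langle g_k,\tau\psi_k\rangle=(1-\cos\theta)\langle g_k,y_k\rangle-\sin\theta+o(1).$$

The left side tends to zero, because $g_k$ is weakly null and the $\tau\psi_k$ lie in a compact set. Hence $\sin\theta\le m(1-\cos\theta)$, which is false for small $\theta$. ∎

*Proof of Theorem 2:* The implication (b) ⇒ (a) is trivial.

**(c) ⇒ (b).** Put $W=D(S)\cap\mathcal D$, and let $\eta_k\in W$ be $U$-singular. Both $\phi^+\eta_k$ and $U^*\phi^-\eta_k$ equal $i\partial\eta_k+o(1)$, and $\partial\eta_k$ is a weakly null sequence of unit vectors.

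Choose $\chi_j\in W$ so that every tail of $\chi_2,\chi_4,\dots$ is dense in $W$ in the graph norm, and put $\chi_j=0$ for odd $j$. Fix $\varepsilon\le1/10$. We construct inductively

$$\psi_j=R_j^{-1}\chi_j+\eta_{k_j}\in W,\qquad a_j=\phi^+\psi_j,\qquad b_j=U^*\phi^-\psi_j,$$

and an orthonormal sequence $e_j$, such that

$$\|a_j-e_j\|+\|b_j-e_j\|\le2^{-j}\varepsilon,\qquad\|\psi_j\|_H\le2^{-j},\qquad\|R_j\psi_j-\chi_j\|_H\le2^{-j}.\tag{3.4}$$

To do so, first take $R_j$ so large that $\|\chi_j\|_{\mathcal D}/R_j\le2^{-j-3}\varepsilon$. Then take $k_j$ large, and let $e_j$ be the normalized component of $i\partial\eta_{k_j}$ orthogonal to $e_1,\dots,e_{j-1}$.

Since $S$ is symmetric, (2.4) gives $\langle a_i,a_j\rangle=\langle b_i,b_j\rangle$. Take $O$ from Lemma 2 and put $V_0=UO$. Then $\|V_0-U\|_1\le8\varepsilon$, and every $\psi_j$ lies in $D(H_{V_0})$.

The operator $T=1+\sum_j|a_j-e_j\rangle\langle e_j|$ is invertible, $T-1$ is compact, and $Te_j=a_j$. So the closed span $X$ of the $a_j$ with $j$ even consists of the sums $\sum_{j\text{ even}}c_ja_j$ with $c\in\ell^2$. Put $Y=X^\perp$.

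For odd $j$ the vector $(T^*)^{-1}e_j$ lies in $Y$ and equals $e_j+o(1)=a_j+o(1)$. Moreover $(1+V_0)a_j=2\tau\psi_j\to0$ by Lemma 1. Thus $Y$ contains a Weyl sequence for $V_0$. Let $V$ be given by Lemma 3, so that $\|V-U\|_1<9\varepsilon$. We show that $\overline{H_V}=S$.

Since $V=V_0$ on $X$, we have $R_j\psi_j\in D(H_V)$ for even $j$. By (3.4) these sections are dense in the core $W$. Therefore $S\subset\overline{H_V}$.

Conversely, let $\psi\in D(H_V)$, and write $\phi^+\psi=\sum_{j\text{ even}}c_ja_j+y$ with $y\in Y$. The series $\psi'=\sum_{j\text{ even}}c_j\psi_j$ converges in the graph norm by (3.4). Its boundary data $\sum c_ja_j$ and $\sum c_jVa_j$ converge in $\mathcal B$. Hence it converges in $\mathcal D$, and $\psi'\in D(S)\cap D(H_V)$. As $\phi^+(\psi-\psi')=y$, (3.2) gives $\psi-\psi'\in D(H_{\min})$. So $H_V\subset S$, and (b) follows.

**(a) ⇒ (c)**, when $S\not\subset H_U$. Let $V_k\to U$ with $\overline{H_{V_k}}=S$. The space $W$ contains $D(H_{V_k})$, so it is a core. If infinitely many $H_{V_k}$ were closed, each element of $D(S)$ would satisfy the corresponding conditions (2.5). In the limit we would get $S\subset H_U$. So $H_{V_k}$ is not closed for large $k$.

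For such $k$ the map $\partial$ is unbounded on $D(H_{V_k})$ in the graph norm, since otherwise that norm would be equivalent there to the complete norm $\|\cdot\|_{\mathcal D}$. Thus $D(H_{V_k})$ contains a sequence with $\|\partial\psi\|=1$ and $\|\psi\|_H\to0$. Along it $\tau\psi\to0$ by Lemma 1, so $(1+V_k)\partial\psi\to0$ by (2.5). Choose a term $\eta_k$ with $\|\eta_k\|_H+\|(1+V_k)\partial\eta_k\|<1/k$. The sequence $\eta_k$ is $U$-singular. ∎

The theorem also exhibits exceptional values. If $S$ is self-adjoint and $D(S)\subset\mathcal D$, as for $H_D$ and $H_N$, then $\partial$ is bounded on $D(S)$ by the closed graph theorem. So $S$ is omitted in some neighbourhood of every $U$ with $H_U\ne S$. We show next that the exceptional values are nowhere dense.

## 4. Comparison with von Neumann Theory

Let $\mathcal N_\pm=\ker(H_{\max}\mp i)$. In von Neumann's theory [17], $D(H_{\max})=D(H_{\min})\dotplus\mathcal N_+\dotplus\mathcal N_-$. The self-adjoint extensions $S_u$ correspond to the unitaries $u:\mathcal N_+\to\mathcal N_-$, with $D(S_u)=D(H_{\min})\dotplus(1+u)\mathcal N_+$.

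The resolvent $(S_u+i)^{-1}$ equals $(1+u)/2i$ on $\mathcal N_+$ and is independent of $u$ on $\mathcal N_+^\perp$. Hence

$$d(S_u,S_{u'})=\tfrac12\|u-u'\|,\tag{4.1}$$

so this parametrization is an isometry up to a factor. The parametrization (1.1) behaves very differently. Put

$$\mathcal O=\{S\in\mathcal M:\ D(S)+D(H_N)=D(H_{\max})\}.$$

**Theorem 3:** *The set $\mathcal O$ is open and dense in $\mathcal M$. For every $U\in\mathcal C_{\rm ess}$ and every $\varepsilon>0$, the operators $\overline{H_V}$ with $\|V-U\|_1<\varepsilon$ include*

*(i) every element of $\mathcal O$;*

*(ii) operators with any prescribed deficiency indices $n_+,n_-\in\{0,1,\dots,\infty\}$.*

*Proof:* Write $H_N=S_{u_N}$. Then $S_u\in\mathcal O$ if and only if $u-u_N$ is onto. Since $1-u_N^*u$ is normal, this means $1\notin\sigma(u_N^*u)$. By the spectral theorem this is an open dense condition on $u$, and (4.1) gives the first claim.

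For (i) and (ii) we verify condition (c) of Theorem 2. Let $g_k$ be a Weyl sequence for $U$. Since $L^2(M,E)=\operatorname{ran}H_{\min}\oplus\mathcal N$, each $\psi\in D(H_{\max})$ decomposes uniquely and continuously as

$$\psi=\psi_0+x+H_N^{-1}y,\qquad\psi_0\in D(H_{\min}),\quad x,y\in\mathcal N.\tag{4.2}$$

By (2.3), $\psi\in\mathcal D$ if and only if $x=\gamma g$ for some $g\in\mathcal B$, and then $\partial\psi=g$.

(i) For $S\in\mathcal O$ the map $\psi\mapsto x$ sends $D(S)$ onto $\mathcal N$, so it has a bounded right inverse $r$. Given $\psi\in D(S)$, the sections $\psi+r(\gamma g-x)$ lie in $D(S)\cap\mathcal D$. By Lemma 1 they approximate $\psi$, so $D(S)\cap\mathcal D$ is a core. The sequence $r\gamma g_k$ is $U$-singular, because $\gamma$ is compact.

(ii) In the coordinates (4.2), the left side of (2.4) equals $\langle x_1,y_2\rangle-\langle y_1,x_2\rangle$ on all of $D(H_{\max})$. They therefore form an ordinary boundary triple [17]. For a closed, densely defined symmetric operator $\Theta$ in $\mathcal N$, the condition $y=\Theta x$ defines a closed symmetric extension $S_\Theta$ with the same deficiency indices as $\Theta$.

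The singular value decomposition of $\gamma:\mathcal B\to\mathcal N$ gives orthonormal bases $h_j$ of $\mathcal B$ and $f_j$ of $\mathcal N$ with $\gamma h_j=s_jf_j$ and $s_j>0$. The sequence $g_k$ is weakly null. After passing to a subsequence and changing it by $o(1)$, we may therefore assume that each $g_k$ is a finite combination of the $h_j$ with $j\in I$, where $\mathbb N\setminus I$ is infinite.

Let $\Theta$ vanish on the closed span of $\{f_j:j\in I\}$. On the orthogonal complement let it be a closed symmetric operator with indices $(n_+,n_-)$ for which the span of the remaining $f_j$ is a core. To obtain one, take any such operator on a separable infinite dimensional space, orthonormalize a countable graph-dense subset of its domain, and identify the resulting basis with these $f_j$.

All $f_j$ lie in $\operatorname{ran}\gamma$, so $D(S_\Theta)\cap\mathcal D$ is a core for $S_\Theta$. It contains the $U$-singular sequence $\gamma g_k$. ∎

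Taking $n_+\ne n_-$ gives boundary conditions, arbitrarily close to the Dirichlet condition, whose operator has no self-adjoint extension at all.

The typical behaviour is more degenerate still. Recall that the unitary group with the strong operator topology is a Baire space. So is the norm closed set $\mathcal C_{\rm ess}$ with the norm topology.

**Theorem 4:** *Let $\mathcal G=\{U:H_U=H_{\min}\}$ be the set of unitaries for which (1.1) forces $\varphi=\dot\varphi=0$. Then $\mathcal G$ is a dense $G_\delta$ subset of $\mathcal C_{\rm ess}$ in the norm topology, and of the whole unitary group in the strong operator topology.*

*Proof:* Theorem 1 gives $\mathcal G\subset\mathcal C_{\rm ess}$. Take $Y=\mathcal B$ in Lemma 3. Then $\mathcal G$ is the complement of the union of the sets $\mathcal F_{e,m}$, so it is a $G_\delta$ in both topologies. The lemma shows that it is norm dense in $\mathcal C_{\rm ess}$.

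It remains to see that $\mathcal C_{\rm ess}$ is strongly dense. Given a unitary $U$ and a finite dimensional subspace $F$, extend $U|_F$ to a unitary of $F+UF$, and then by $-1$ on the orthogonal complement. The result lies in $\mathcal C_{\rm ess}$ and agrees with $U$ on $F$. ∎

## 5. Edge States

At a regular point of $\mathcal C_-$ the resolvent is continuous, but some levels can escape to $-\infty$. We now count them and find their energies for an arbitrary approach to that point. No smoothness of the boundary eigenfunctions is assumed.

Let $U$ be regular and put $m=\dim\ker(1+U)$. Fix $t_0\in(0,\pi/2)$ so that the arc $\{-e^{it}:|t|\le2t_0\}$ meets $\sigma(U)$ at most in $-1$. For $V$ near $U$, let $\Pi_V$ be the spectral projection of $V$ for the arc $|t|\le t_0$. It has rank $m$. As $V\to U$ it tends to $P_U$, and the corresponding eigenvalues tend to $-1$.

Let $-e^{it_1},\dots,-e^{it_p}$, with $0<t_1\le\dots\le t_p$, be those of the $m$ eigenvalues that have $t>0$. The number $p$ depends on $V$. Orthonormal eigenvectors $\xi_j$ for them satisfy

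$$A_V\xi_j=\alpha_j\xi_j,\qquad\alpha_j=\cot(t_j/2).$$

Let $E_1(V)\le E_2(V)\le\cdots$ be the eigenvalues of $H_V$.

**Theorem 5:** *As $\|V-U\|\to0$,*

$$E_j(V)=-\big(1+o(1)\big)\cot^2\frac{t_j}2\quad(1\le j\le p),\qquad E_{p+j}(V)\to E_j(U)\quad(j\ge1).\tag{5.1}$$

*The first $p$ normalized eigenfunctions are edge states: the $j$-th has probability $O(t_j^2)$ outside any fixed collar of $\Gamma$.*

*Proof:* Put $\alpha_0=\cot(t_0/2)$, so that $\|A_V\|\le\alpha_0$ on $\ker\Pi_V$. For $j\le p$ we have $A_V\le\alpha_j$ on the orthogonal complement of $\xi_1,\dots,\xi_{j-1}$ in $\ker P_V$. On the complement of all the $\xi_j$ we have $A_V\le\alpha_0$. By (2.6), (2.7) and the min-max principle,

$$E_j(V)\ge-\alpha_j^2-C\alpha_j\quad(j\le p),\qquad E_{p+1}(V)\ge-\alpha_0^2-C\alpha_0.\tag{5.2}$$

For the upper bound fix $\delta\in(0,1/6)$. Approximate a basis of $\ker(1+U)$ by smooth sections. This gives an $m$-dimensional space $\mathcal Y\subset C^\infty(\Gamma,E)$ on which $\|(1-P_U)y\|\le2\delta\|y\|$. For $V$ close to $U$ we then have $\|(1-\Pi_V)y\|\le3\delta\|y\|$ on $\mathcal Y$. So $\Pi_V$ maps $\mathcal Y$ bijectively onto $\operatorname{ran}\Pi_V$, and

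$$\mathcal Y_j=\{y\in\mathcal Y:\Pi_Vy\in\operatorname{span}(\xi_1,\dots,\xi_j)\}$$

has dimension $j$. Each $y\in\mathcal Y_j$ satisfies $P_Vy=0$ and

$$\langle y,A_Vy\rangle\ge\big[\alpha_j(1-9\delta^2)-9\delta^2\alpha_0\big]\|y\|^2\ge\alpha_j(1-18\delta^2)\|y\|^2.$$

Let $r$ be the distance to $\Gamma$, and extend $y$ to a collar by parallel transport along normal geodesics. Put $\psi_y=\chi(r)e^{-\alpha_jr}y$, where $\chi$ is a fixed cutoff equal to $1$ near $r=0$. The volume element is $(1+O(r))\,dr\,d\mu_\Gamma$, so

$$\|\psi_y\|^2=\Big(\frac1{2\alpha_j}+O(\alpha_j^{-2})\Big)\|y\|^2,\qquad q(\psi_y,\psi_y)=\Big(\frac{\alpha_j}2+O(1)\Big)\|y\|^2.$$

The constants depend on $\mathcal Y$ but not on $V$. Min-max now gives

$$E_j(V)\le-(1-36\delta^2)\alpha_j^2+O(\alpha_j).$$

Since $\delta$ is arbitrary and $\alpha_j\to\infty$, this and (5.2) prove the first part of (5.1). The remaining eigenvalues stay bounded below by (5.2), so they converge to those of $H_U$ by the norm resolvent continuity in Theorem 1.

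Finally, let $\psi$ be a normalized eigenfunction with energy $E<0$, and let $\rho$ be a smooth real function vanishing near $\Gamma$. Then

$$0\le q(\rho\psi,\rho\psi)=E\|\rho\psi\|^2+\big\||d\rho|\,\psi\big\|^2,$$

so $\|\rho\psi\|^2=O(|E|^{-1})$. ∎

For the family $V=e^{it}U$ of [5], exactly $m$ levels diverge as $t\downarrow0$, each like $-4/t^2$, and none diverges as $t\uparrow0$.

If $-1$ is instead an isolated eigenvalue of infinite multiplicity, then $e^{it}U$ is regular for small $t>0$. The same estimates apply, with $\mathcal Y_j=\mathcal Y$ approximating any $j$-dimensional subspace of $\ker(1+U)$. They give $E_j(e^{it}U)\sim-4/t^2$ for every $j$. For $U=-1$ this is the known strong coupling law of the Robin Laplacian [18], a problem in which exponential trial functions are standard.

## 6. Topology Change

A gluing of two parts of $\Gamma$ is described by a unitary involution $U$ that exchanges them [5]. Its $-1$ eigenspace is infinite dimensional, so $U\in\mathcal C_{\rm ess}$. The Hamiltonian of the glued space is the operator of $q$ on $\{\psi\in\mathcal H^1:\tau\psi=U\tau\psi\}$. It belongs to $\mathcal M_c$ and is bounded below by $1$.

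Such Hamiltonians, and whole families of them, can be approximated near any point of $\mathcal C_{\rm ess}$. It is enough to use Robin conditions $\dot\varphi=A\varphi$ with bounded self-adjoint $A$, which are the conditions $V\notin\mathcal C_-$.

**Theorem 6:** *Let $U\in\mathcal C_{\rm ess}$ and $0<\varepsilon<1$. Let $S_s\in\mathcal M_c$ be a continuous family, indexed by a compact space, with a common lower bound $c$. Then there is a norm continuous family of unitaries $V_s\notin\mathcal C_-$ such that, for all $s$,*

$$\|V_s-U\|<\varepsilon,\qquad d(H_{V_s},S_s)<\varepsilon,\qquad H_{V_s}\ge c-\varepsilon.\tag{6.1}$$

*The first two inequalities can also be achieved for any single $S\in\mathcal M_c$, semibounded or not. Hence the limit points of $H_V$, as $V\to U$ through regular unitaries, form exactly the set $\mathcal M_c$.*

*Proof:* Add a positive constant to $w$ so that $c\ge1$, or so that $0\notin\sigma(S)$ in the case of a single operator. It suffices to make $\|H_{V_s}^{-1}-S_s^{-1}\|$ uniformly small, with $H_{V_s}>0$ in the semibounded case. Indeed, the resolvent at a non-real point is a continuous function of the inverse, and the bottom of the spectrum of a positive operator is the reciprocal of the norm of its inverse.

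For bounded self-adjoint $A$ and $V=2(1+iA)^{-1}-1$, (2.6) gives

$$H_V^{-1}=J(1-\tau^*A\tau)^{-1}J^*\tag{6.2}$$

whenever $1-\tau^*A\tau$ is invertible on $\mathcal H^1$. Likewise $H_D^{-1}=JP_0J^*$, where $P_0$ is the orthogonal projection of $\mathcal H^1$ onto $\mathcal H_0^1$.

*Step 1: approximating the target.* The operator $T_s=S_s^{-1}-H_D^{-1}$ is compact and self-adjoint, and it vanishes on $\operatorname{ran}H_{\min}=\mathcal N^\perp$. In the semibounded case $T_s\ge0$, because the Friedrichs extension $H_D$ is the largest positive extension [17].

Let $\Pi_n$ be the projection of $\mathcal H^1$ onto the first $n$ eigenvectors of $\tau^*\tau$ with non-zero eigenvalue. Then $\Pi_n\to1-P_0$ strongly. Let $Q_n$ be the $L^2$-orthogonal projection onto $J\operatorname{ran}\Pi_n$. By Lemma 1, $Q_n$ tends strongly to the projection onto $\mathcal N$.

There is a unique self-adjoint $T_s'$ on $\operatorname{ran}\Pi_n$ with $JT_s'J^*=Q_nT_sQ_n$. Put

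$$Y_s=1-\Pi_n+\delta\Pi_n+T_s',\qquad\delta>0.$$

In the semibounded case $Y_s$ is uniformly positive. For a single $S$ it is invertible for all but finitely many $\delta$. Moreover,

$$JY_sJ^*-S_s^{-1}=J(1-P_0-\Pi_n)J^*+\delta J\Pi_nJ^*+(Q_nT_sQ_n-T_s).$$

By compactness this is uniformly small for large $n$ and small $\delta$. Fix such values. By (6.2), it remains to make $1-\tau^*A_s\tau$ uniformly as close to $Y_s^{-1}$ as we wish, while keeping $V_s$ near $U$.

*Step 2: a Robin condition near $U$.* Put $\theta=\varepsilon/4$. Let $K$ be the spectral subspace of $U$ for the arc $\{-e^{it}:|t|<\theta\}$, which is infinite dimensional. Let $U_1$ equal $-e^{-i\theta}$ on $K$ and $U$ on $K^\perp$. Then $\|U_1-U\|\le2\theta$ and $U_1\notin\mathcal C_-$. Put $A_1=A_{U_1}$.

The operators $C_s=1-Y_s^{-1}-\tau^*A_1\tau$ are compact, self-adjoint and zero on $\mathcal H^1_0$. Hence $\Pi_lC_s\Pi_l\to C_s$ uniformly. Let $L$ be the inverse of $\tau^*\tau$ on $\operatorname{ran}\Pi_l$, extended by zero, and put $F_s=\tau LC_sL\tau^*$. Then $\tau^*F_s\tau=\Pi_lC_s\Pi_l$. So, for large $l$,

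$$1-\tau^*(A_1+F_s)\tau\ \text{ is uniformly close to }\ Y_s^{-1}.\tag{6.3}$$

The $F_s$ act in the fixed finite dimensional space $\mathcal E=\tau\operatorname{ran}\Pi_l$, but they need not be small.

*Step 3: making the change of the unitary small.* Let $F_s^\pm$ be the positive and negative parts of $F_s$. On $\mathcal E\oplus\mathcal E$ put

$$\Sigma=\operatorname{diag}(1,-1),\qquad Z_s(x,y)=(F_s^+)^{1/2}x+(F_s^-)^{1/2}y.$$

Then $Z_s$ is continuous in $s$ and $F_s=Z_s\Sigma Z_s^*$. For $R>0$ and an isometry $\kappa:\mathcal E\oplus\mathcal E\to K$, define

$$A_s=A_1+(Z_s+R\kappa)\Sigma(Z_s+R\kappa)^*,\qquad V_s=2(1+iA_s)^{-1}-1.$$

The operator $D=(1+iA_1)^{-1}=(1+U_1)/2$ is reduced by $K$, where it equals the scalar $\mu=(1-e^{-i\theta})/2\neq0$. With $G=\kappa+Z_s/R$, the formula for the inverse of a finite rank perturbation gives

$$V_s-U_1=-2DG\big(G^*DG-iR^{-2}\Sigma\big)^{-1}G^*D .$$

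As $R\to\infty$ the right side tends to $-2\mu\kappa\kappa^*$, uniformly in $s$ and in $\kappa$. Since $|2\mu|\le\theta$, we can fix $R$ so that $\|V_s-U\|<\varepsilon$ for all $s$ and all $\kappa$.

Now let $\kappa$ send a fixed orthonormal basis to later and later members of an orthonormal sequence in $K$. Since $\tau^*$ is compact, $\|\tau^*\kappa\|\to0$. Thus $\tau^*A_s\tau\to\tau^*(A_1+F_s)\tau$ uniformly in $s$. Together with (6.3) this proves (6.1). The last assertion follows because $\mathcal M_c$ is closed. ∎

Let $S_0$ and $S_1$ be the Hamiltonians of two gluings of $M$, and define

$$S_s^{-1}=(1-s)S_0^{-1}+sS_1^{-1},\qquad0\le s\le1.$$

The right side is compact, positive and injective, has norm at most $1$, and extends $H_{\min}^{-1}$. So $S_s$ is a path in $\mathcal M_c$ with $S_s\ge1$. By Theorem 6 this whole change of topology is reproduced, to any accuracy, by a path of boundary conditions in an arbitrarily small ball around any $U\in\mathcal C_{\rm ess}$. The path never meets $\mathcal C_-$, and its energy stays above $1-\varepsilon$.

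One-dimensional interpolations between topologies were studied in [3,4]. Confinement to an arbitrarily small ball is impossible there, because in dimension one $U\mapsto H_U$ is a homeomorphism.

## 7. Conclusions

Theorems 1, 3 and 6 show that, for $\dim M\ge2$, the following properties of a boundary unitary $U$ are equivalent:

1. $-1\notin\sigma_{\rm ess}(U)$.
2. $H_V$ is essentially self-adjoint for all $V$ near $U$.
3. $H_V$ has a self-adjoint extension for all $V$ near $U$.
4. The map $V\mapsto\overline{H_V}$ is injective near $U$.
5. $H_V$ has a norm resolvent limit as $V\to U$ through regular unitaries.

The Cayley manifold therefore has two parts. On $\mathcal C_-\setminus\mathcal C_{\rm ess}$ the edge state picture of [5] holds in the sharp form (5.1). On $\mathcal C_{\rm ess}$, where all gluings lie, each neighbourhood of a single boundary condition already produces an open dense set of all self-adjoint extensions. A model in which $U$ fluctuates near a gluing must therefore restrict the fluctuations by more than their operator norm or trace norm.

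The perturbations constructed here are in general non-local, and we have not determined which extensions are reached by local ones. Nor have we given a test for the self-adjointness of an individual $H_U$ with $U\in\mathcal C_{\rm ess}$. Theorem 3 shows that no sufficient condition there can be stable under small trace class perturbations.

## Appendix A. An Example on the Disk

One case of Theorem 6 can be seen with local conditions. Let $M$ be the unit disk and $H=-\Delta+1$. Divide the circle into $2L$ equal arcs, and let $a_L$ take the values $\pm1/\varepsilon$ on alternate arcs. The Robin condition $\dot\varphi=a_L\varphi$ has the unitary $V_L=2(1+ia_L)^{-1}-1$, and $\|V_L+1\|\le2\varepsilon$. It is thus uniformly close to the Dirichlet condition.

As $L\to\infty$, multiplication by $a_L$ tends weakly to zero. Since $\tau$ is compact, $\|\tau^*a_L\tau\|\to0$, and (6.2) gives $H_{V_L}\to H_N$. Letting $\varepsilon\to0$ slowly, we obtain unitaries that converge in norm to the Dirichlet unitary, while their Hamiltonians converge to the Neumann operator.

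This is the familiar averaging of an oscillating Robin coefficient [15]. Theorem 6 replaces the Dirichlet condition by any point of $\mathcal C_{\rm ess}$, and the Neumann operator by any extension with compact resolvent.

## Appendix B. Unitary Extension of Isometries

We prove Lemma 2. Put

$$T_a=1+\sum_j|a_j-e_j\rangle\langle e_j|,\qquad T_b=1+\sum_j|b_j-e_j\rangle\langle e_j|,$$

and let $P$ be the projection onto the closed span of the $a_j$. The operator $\Phi=T_bT_a^{-1}P$ sends $a_j$ to $b_j$. By hypothesis it is therefore a partial isometry with $\Phi^*\Phi=P$. The difference $B=\Phi-P=(T_b-T_a)T_a^{-1}P$ satisfies

$$\|B\|_1\le\varepsilon':=\frac{\varepsilon}{1-\varepsilon}.$$

Put $Q=\Phi\Phi^*$ and $Z=\Phi+(1-Q)(1-P)$. Then

$$Z-1=B-\Phi B^*(1-P),\qquad Z^*Z=P+(1-P)(1-Q)(1-P).$$

The first identity gives $\|Z-1\|_1\le2\varepsilon'<1$, so $Z$ is invertible. The second shows that $|Z|=1$ on $\operatorname{ran}P$. Hence $O=Z|Z|^{-1}$ is unitary and $Oa_j=b_j$. Finally,

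$$\|O-Z\|_1=\big\||Z|-1\big\|_1\le\|Z^*Z-1\|_1\le2\varepsilon'(2+2\varepsilon').$$

So $\|O-1\|_1\le2\varepsilon'(3+2\varepsilon')\le8\varepsilon$ for $\varepsilon\le1/10$. ∎
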